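\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\HE}{\mathcal{H}}
\newcommand{\IE}{\mathcal{I}}
\newcommand{\ME}{\mathcal{M}}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[Regularity and vertex replacements]{Castelnuovo-Mumford regularity of graphs under arbitrary vertex replacements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B\i y\i ko\u{g}lu and Civan showed that Lozin's transformation, which replaces a vertex by a four-vertex path, raises the regularity of a graph by one. We allow any graph, attached in any way, in place of the path, and determine exactly which changes of the regularity can occur. This classifies the vertex replacements that shift the regularity by a constant. As an application, we transform every graph in polynomial time into a planar bipartite graph of maximum degree at most three, large girth and bounded pathwidth, while shifting its regularity by a known amount over all fields at once.
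\end{abstract}

\maketitle

\section{Introduction}

The Castelnuovo-Mumford regularity $\reg(G)$ of the edge ring of a graph $G$ is an algebraic invariant with a topological description: it records the highest degree in which the independence complex of an induced subgraph has homology. Since all induced subgraphs take part, knowing how an operation changes the homotopy type of the independence complex is not enough to know how it changes the regularity.

For one operation the answer is known exactly. Lozin's transformation \cite{Lo} deletes a vertex $x$, inserts a path $yabz$, and distributes the neighbors of $x$ between $y$ and $z$. B\i y\i ko\u{g}lu and Civan \cite[Theorem 1.1]{BC1} proved that it always adds one to the regularity. In \cite{BC2} they also showed that contracting an edge lowers the regularity by zero or one. Herzog, Moradi and Rahimbeigi \cite{HMR} considered splitting vertices into non-adjacent copies. They expected that this never lowers the regularity, and proved it in special cases. In each of these situations a vertex is replaced by a fixed graph, namely a path, an edge or an edgeless graph. We solve the problem for every such replacement.

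A \emph{gadget} $\HE=(H;A_1,\ldots,A_k)$ is a graph $H$ with $k\geq1$ arbitrary subsets of its vertices. Let $x$ be a vertex of a graph $G$, and write $N_G(x)=Y_1\cup\cdots\cup Y_k$, where the sets $Y_i$ may overlap or be empty. The \emph{replacement} $\HE_x(G)$ is obtained from the disjoint union of $G-x$ and $H$ by joining every vertex of $Y_i$ to every vertex of $A_i$, for each $i$.

For $\sigma\subseteq[k]=\{1,\ldots,k\}$ put $A_\sigma=\bigcup_{i\in\sigma}A_i$, and let $H^\sigma$ be $H$ with one new vertex $w$ whose neighborhood is $A_\sigma$. Let $H_i$ be obtained from $H$ by adding, for each $j\neq i$, a new vertex $u_j$ with neighborhood $A_j$, and then deleting $A_i$. We define
\begin{align*}
\lambda(\HE)&=\min\Big\{\reg(H-A_{[k]}),\ \min_{\emptyset\neq\sigma\subseteq[k]}\reg(H^\sigma)-1\Big\},\\
\mu(\HE)&=\max\{\reg(H),\reg(H_1),\ldots,\reg(H_k)\}.
\end{align*}

\begin{thm}\label{thm:main}
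Over any field, every replacement by a gadget $\HE$ satisfies
\[
\lambda(\HE)\leq\reg(\HE_x(G))-\reg(G)\leq\mu(\HE).
\]
Every integer in this interval is attained for some $G$ and $x$, even with pairwise disjoint sets $Y_i$.
\end{thm}

Lozin's path has $\lambda=\mu=1$, which is the theorem of \cite{BC1}. For an edge with its two ends as $A_1,A_2$, we get $(\lambda,\mu)=(0,1)$, which is the contraction theorem of \cite{BC2}. Edgeless gadgets give the inequality expected in \cite{HMR} (Corollary~\ref{cor:split}). Moreover, we can say precisely which gadgets behave like Lozin's.

\begin{cor}\label{cor:exact}
The equality $\reg(\HE_x(G))=\reg(G)+c$ holds for all replacements by $\HE$ if and only if
\[
\reg(H)=c,\qquad \reg(H^{[k]})=c+1,\qquad \reg(H_i)\leq c\ \text{ for all } i\in[k].
\]
\end{cor}

There are many such gadgets. Every prime graph $\Gamma$ in the sense of \cite{BC2} yields one with $c=\reg(\Gamma)-1$, and Lozin's transformation is the case $\Gamma=C_5$ (Corollary~\ref{cor:prime}).

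It was deduced in \cite{BC1} that computing the regularity reduces to bipartite graphs of maximum degree three and large girth. With the help of the gadget coming from $\Gamma=\overline{C_6}$, we reach a much smaller class.

\begin{thm}\label{thm:planar}
There is an absolute constant $p_0$ with the following property. Given a graph $G$ and an integer $g\geq 3$, one can construct, in time polynomial in $|V(G)|$ and $g$, an integer $c$ and a planar bipartite graph $G'$ of maximum degree at most three, girth at least $g$ and pathwidth at most $p_0$, such that $\reg_\kk(G')=\reg_\kk(G)+c$ for every field $\kk$.
\end{thm}

Computing the regularity is NP-hard \cite{Wo}, so it remains NP-hard in this class. By contrast, the induced matching number is computable in linear time when the pathwidth is bounded \cite{ALS}. Hence, unlike Lozin's reduction, Theorem~\ref{thm:planar} has no analogue for induced matchings unless $\mathrm{P}=\mathrm{NP}$. For homotopy types of independence complexes up to suspension, a reduction to planar graphs is due to Skwarski; see Barmak \cite{Ba}. We make no attempt to optimize $p_0$.

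Section 2 collects notation and standard facts. Section 3 contains the proof of Theorem~\ref{thm:main} and its corollaries, and Section 4 that of Theorem~\ref{thm:planar}.

\section{Preliminaries}

Graphs are finite and simple, and may have no vertices. We write $N(v)$ and $N[v]$ for open and closed neighborhoods, $G\sqcup G'$ for a disjoint union, $\overline G$ for the complement, and $\im(G)$ for the induced matching number. The path and the cycle on $n$ vertices are $P_n$ and $C_n$. The independent sets of $G$ form its independence complex $\IE(G)$.

Fix a field $\kk$. In the exterior algebra on $V(G)$, let $C_j(G)$ be spanned by the products of independent sets of size $j$. Let $\iota_v$ be the antiderivation sending $v$ to $1$ and all other vertices to $0$, and put $\partial=\sum_v\iota_v$. We denote the homology of $(C(G),\partial)$ by $h_j(G)=\widetilde H_{j-1}(\IE(G);\kk)$, and call $G$ \emph{acyclic} if all these groups vanish. By Hochster's formula,
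\[
\reg(G)=\reg_\kk(G)=\max\{j\colon h_j(G[W])\neq0\text{ for some }W\subseteq V(G)\}.
\]
Thus the regularity is monotone on induced subgraphs. Since $h(G\sqcup G')=h(G)\otimes h(G')$, it is additive on disjoint unions, and a graph with an isolated vertex is acyclic. The map $\iota_v$ anticommutes with $\partial$ and gives the exact sequence
\begin{equation}\label{eq:les}
h_j(G-N[v])\to h_j(G-v)\to h_j(G)\xrightarrow{\ \iota_v\ }h_{j-1}(G-N[v]).
\end{equation}
Consequently
\begin{equation}\label{eq:pivot}
\reg(G)\leq\max\{\reg(G-v),\reg(G-N[v])+1\}\leq\reg(G-v)+1.
\end{equation}

\begin{defn}
A graph is \emph{minimal} if deleting any vertex lowers its regularity. Connected minimal graphs are the \emph{prime} graphs of \cite{BC2}.
\end{defn}

Every graph has a minimal induced subgraph of the same regularity. If $G$ is minimal of regularity $r$, then $h_r(G)\neq0$, so $G$ has no isolated vertex. Moreover, $\iota_v$ is injective on $h_r(G)$ by \eqref{eq:les}, so $\reg(G-N[v])=r-1$ for every $v$. For $n\geq4$, the graph $\overline{C_n}$ is minimal of regularity two, because its independence complex is an $n$-gon.

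By \cite{Ko}, the path $P_n$ is acyclic if $n\equiv1\pmod 3$. Otherwise $h(P_n)$ is one-dimensional and lies in degree $\lfloor(n+1)/3\rfloor$. It follows that $\reg(P_n)=\im(P_n)=\lfloor(n+1)/3\rfloor$. Finally, \emph{twins} are vertices with equal open neighborhoods. Identifying twins is a homotopy equivalence of independence complexes \cite{En}.

\section{Regularity of graphs and vertex replacements}

We prove the two inequalities of Theorem~\ref{thm:main} first, and then show that they are sharp. The upper bound rests on a device for removing a complete bipartite subgraph.

\begin{lem}\label{lem:biclique}
Let $Y$ and $A$ be disjoint vertex sets of a graph $M$ such that all edges between them are present. Let $M'$ be $M-Y$ with a new vertex whose neighborhood is $A$. If $h_j(M)\neq0$, then $h_j(M-A)\neq0$ or $h_j(M')\neq0$. Hence $\reg(M)\leq\max\{\reg(M-A),\reg(M')\}$.
\end{lem}
\begin{proof}
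An independent set misses $Y$ or $A$, so
\[
C(M)/C(M-A)\cong C(M-Y)/C(M-Y-A).
\]
The right side has homology $h(M')$, since $C(M')$ is the mapping cone of the inclusion $C(M-Y-A)\to C(M-Y)$. The long exact sequence gives the first assertion. Applying it to all induced subgraphs gives the second.
\end{proof}

\begin{prop}\label{prop:upper}
$\reg(\HE_x(G))\leq\reg(G)+\mu(\HE)$.
\end{prop}
\begin{proof}
Put $L=\HE_x(G)$ and let $j>\reg(G)+\mu(\HE)$. An induced subgraph of $L$ is again a replacement, formed from induced subgraphs of $G$ and $H$, and passing to these increases neither $\reg(G)$ nor $\mu$. So it suffices to prove $h_j(L)=0$.

Let $L^+$ be obtained from $L$ by restoring $x$ with its old neighborhood $N_G(x)$. Suppose that $h_j(L^+)\neq0$. For $i=1,\ldots,k$ in turn, apply Lemma~\ref{lem:biclique} to what remains of $Y_i$ and $A_i$. We can keep $h_j$ nonzero either by deleting $A_i$, or by deleting $Y_i$ and adding a vertex $u_i$ joined to $A_i$. Let $\sigma$ be the set of indices at which we took the first option. No edge between $G$ and $H$ survives, so the final graph is
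\[
\Big(G-\bigcup_{i\notin\sigma}Y_i\Big)\sqcup H',
\]
where $H'$ consists of $H-A_\sigma$ and the vertices $u_i$ with $i\notin\sigma$. If $\sigma=\emptyset$, then $x$ is isolated in this graph. If $i\in\sigma$, then $H'$ is an induced subgraph of $H_i$, and the final graph has regularity less than $j$. Both cases are impossible, so $h_j(L^+)=0$.

The graph $L^+-N[x]=(G-N[x])\sqcup H$ also has regularity less than $j$. Now \eqref{eq:les}, applied to $L^+$ and $x$, gives $h_j(L)=0$.
\end{proof}

For the lower bound we form a connected sum of two cycles.

\begin{lem}\label{lem:sum}
Let $G$ and $\Gamma$ be disjoint minimal graphs of regularities $r$ and $s$, and let $x\in V(G)$ and $w\in V(\Gamma)$. Let $M$ be obtained from $J=(G-x)\sqcup(\Gamma-w)$ by adding a nonempty set of edges between $N_G(x)$ and $N_\Gamma(w)$. Then $h_{r+s-1}(M)\neq0$.
\end{lem}
\begin{proof}
Represent a nonzero class of $h_r(G)$ by a cycle $\alpha-x\zeta$ with $\alpha\in C_r(G-x)$ and $\zeta\in C_{r-1}(G-N[x])$. Then $\partial\alpha=\zeta$. In the same way choose $\beta-w\gamma$ for $h_s(\Gamma)$. Since $\zeta$ avoids $N_G(x)$ and $\gamma$ avoids $N_\Gamma(w)$, the cycle
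\[
\partial(\alpha\beta)=\zeta\beta+(-1)^r\alpha\gamma
\]
belongs to $C_{r+s-1}(M)$. Suppose that it equals $\partial\eta$ with $\eta\in C_{r+s}(M)$. Then $\alpha\beta-\eta$ is a cycle of $J$, and it is a boundary there because $\reg(J)\leq r+s-2$.

Let $uv$ be one of the added edges, with $u\in N_G(x)$. We have $\iota_v\iota_u\eta=0$, as no independent set of $M$ contains both $u$ and $v$. Applying $\iota_v\iota_u$ therefore shows that $(\iota_u\alpha)(\iota_v\beta)$ is a boundary in
\[
J-N_J[u]-N_J[v]=(G-N_G[u])\sqcup(\Gamma-N_\Gamma[v]).
\]
However, $\iota_u\alpha=\iota_u(\alpha-x\zeta)$ is nonzero in $h_{r-1}(G-N_G[u])$ by minimality, and the same holds for $\iota_v\beta$ in $h_{s-1}(\Gamma-N_\Gamma[v])$. Their product is then nonzero in homology, a contradiction.
\end{proof}

\begin{prop}\label{prop:lower}
$\reg(\HE_x(G))\geq\reg(G)+\lambda(\HE)$.
\end{prop}
\begin{proof}
Put $r=\reg(G)$. If $\reg(G-x)=r$, use the induced subgraph $(G-x)\sqcup(H-A_{[k]})$. Otherwise a minimal induced subgraph of regularity $r$ contains $x$, so we may assume that $G$ is minimal. Then $\sigma=\{i\colon Y_i\neq\emptyset\}$ is nonempty. Let $\Gamma$ be a minimal induced subgraph of $H^\sigma$ of regularity $s=\reg(H^\sigma)\geq\lambda(\HE)+1$.

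If $w\notin V(\Gamma)$, then $(G-N[x])\sqcup\Gamma$ is an induced subgraph of $\HE_x(G)$ of regularity $r-1+s$. If $w\in V(\Gamma)$, then $w$ has a neighbor in $\Gamma$. This neighbor lies in some $A_i$ with $Y_i\neq\emptyset$. So the subgraph induced on the vertices of $G-x$ and $\Gamma-w$ satisfies the hypothesis of Lemma~\ref{lem:sum}, and its regularity is at least $r+s-1$.
\end{proof}

For the path $H=yabz$ with $A_1=\{y\}$ and $A_2=\{z\}$, we have
\[
H_1\cong H_2\cong P_4,\quad H-A_{[2]}\cong P_2,\quad H^{\{1\}}\cong H^{\{2\}}\cong P_5,\quad H^{[2]}\cong C_5.
\]
Thus $\lambda=\mu=1$, and Lozin's transformation adds one to the regularity even if $y$ and $z$ are given common neighbors. This lets us remove overlaps for any gadget.

\begin{lem}\label{lem:disjoint}
Every value of $\reg(\HE_x(G))-\reg(G)$ is attained by a replacement with pairwise disjoint sets $Y_i$.
\end{lem}
\begin{proof}
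Suppose that $u$ lies in $Y_i$ and in some other $Y_j$. Form $G'$ by replacing $u$ with a path $yabz$, joining $y$ to $x$ and $z$ to all of $N_G(u)$. Substitute $y$ for $u$ in $Y_i$, and $z$ for $u$ in the other sets containing $u$. Then $\HE_x(G')$ also arises from $\HE_x(G)$ by replacing $u$ with Lozin's path. Both regularities go up by one, while $\sum_j|Y_j|-|N(x)|$ goes down by one. Repeat until this number is zero.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
The inequalities are Propositions~\ref{prop:upper} and~\ref{prop:lower}. Write $\delta=\reg(\HE_x(G))-\reg(G)$, and consider four choices of $G$.

(a) If $G$ is the single vertex $x$, then $\delta=\reg(H)$.

(b) Let $G$ be a path $xpq$ with further leaves $u_j$, $j\neq i$, attached to $x$. Put $Y_i=\{p\}$ and $Y_j=\{u_j\}$. Then $\reg(G)=1$ by \eqref{eq:pivot}, and $\HE_x(G)-A_i=H_i\sqcup P_2$. Hence $\delta\geq\reg(H_i)$.

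(c) Let $G$ be an edge $xw$, with $Y_i=\{w\}$ for $i\in\sigma\neq\emptyset$ and $Y_i=\emptyset$ otherwise. Then $\delta=\reg(H^\sigma)-1$.

(d) Let $G$ consist of $m$ disjoint edges and a vertex $x$ adjacent to all their ends, and put $Y_i=N_G(x)$ for all $i$. Then $\reg(G)\geq m$, and Lemma~\ref{lem:biclique} gives
\[
\reg(\HE_x(G))\leq\max\{m+\reg(H-A_{[k]}),\reg(H^{[k]})\}.
\]
Hence $\delta\leq\reg(H-A_{[k]})$ for large $m$.

By (a) and (b) the value $\mu(\HE)$ is attained, and by (c) and (d) so is $\lambda(\HE)$. Deleting a vertex other than $x$ from $G$ lowers each of $\reg(G)$ and $\reg(\HE_x(G))$ by zero or one, and thus changes $\delta$ by at most one. Such deletions lead from any replacement to (a). Therefore the attained values form an interval, and Lemma~\ref{lem:disjoint} finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{cor:exact}}]
We must show that the conditions are equivalent to $\lambda=\mu=c$. Their necessity follows from the definition of $\mu$ and the inequalities $\lambda\leq\reg(H^{[k]})-1\leq\reg(H)\leq\mu$.

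Assume that the conditions hold. Then $\mu=c$, and \eqref{eq:pivot} at the vertex $w$ of $H^{[k]}$ gives $\reg(H-A_{[k]})=c$. Fix $\sigma\neq\emptyset$. Let $G$ be the path $wxpq$, with $w$ in every $Y_i$ and with $p\in Y_i$ exactly when $i\in\sigma$. Since $\HE_x(G)-A_\sigma=(H^{[k]}-A_\sigma)\sqcup P_2$, Proposition~\ref{prop:upper} gives $\reg(H^{[k]}-A_\sigma)\leq c$. Lemma~\ref{lem:biclique}, applied to $H^{[k]}$ with $Y=\{w\}$ and $A=A_\sigma$, now yields $\reg(H^\sigma)\geq c+1$. Thus $\lambda=c$.
\end{proof}

\begin{cor}\label{cor:prime}
Let $w$ be a vertex of a minimal graph $\Gamma$, and let $A_1,A_2$ be nonempty sets with union $N_\Gamma(w)$. Then every replacement by $\HE=(\Gamma-w;A_1,A_2)$ satisfies
\[
\reg(\HE_x(G))=\reg(G)+\reg(\Gamma)-1.
\]
\end{cor}
\begin{proof}
Here $H^{[2]}=\Gamma$ and $H_i\cong\Gamma-A_i$, so Corollary~\ref{cor:exact} applies.
\end{proof}

Following \cite{HMR}, we call $G'$ a \emph{splitting graph} of $G$ if some homomorphism $G'\to G$ is surjective on vertices and bijective on edges.

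\begin{cor}\label{cor:split}
If $G'$ is a splitting graph of $G$, then $\reg(G)\leq\reg(G')$.
\end{cor}
\begin{proof}
Replace the vertices of $G$ by their fibers one at a time. At each step $H$ is edgeless and the $A_i$ are its singletons, so $\lambda=0$.
\end{proof}

\section{Reducing the regularity to planar graphs of bounded pathwidth}

We first express the inequality $\reg(G)\geq r$ as the linear dependence of an exponentially long list of vectors, each of which is easy to compute. We then encode this list in a long and thin graph, and finally make that graph planar. Below, $e_s$ denotes a basis vector indexed by a string $s$. The weights in the next proof follow an idea of Mulmuley \cite{Mu}.

\begin{lem}\label{lem:matrix}
There is a polynomial-time computable function $f$ with the following property. Let $G$ be a graph on $[n]$, let $r\in[n]$, and write $f_{ab}(j)=f(a,b,j,G,r)$ for bits $a,b$. Over any field $\kk$, the vectors
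\begin{equation}\label{eq:vectors}
e_{f_{00}(j)}-e_{f_{01}(j)}-e_{f_{10}(j)}+e_{f_{11}(j)},\qquad j\in\{0,1\}^{7n},
\end{equation}
are linearly dependent if and only if $\reg_\kk(G)\geq r$.
\end{lem}
\begin{proof}
The complex $D=\bigoplus_{W\subseteq[n]}C(G[W])$ has a basis of pairs $\omega=(W,F)$ with $F\subseteq W$ independent. Let $\nu(\omega)<N=4^n$ be the binary code of $\omega$. Let $Z$ and $B$ be the spaces of cycles and boundaries in $D_{\geq r}$. Then $\reg(G)\geq r$ if and only if $Z\neq B$.

Extend scalars to $\kk(t)$, and take the diagonal bilinear form with $\langle\omega,\omega\rangle=t^{\nu(\omega)}$. It is nondegenerate on $B$. Indeed, write a basis of $B$ over $\kk$ as the rows of an echelon matrix $X$, with columns ordered by $\nu$. By the Cauchy--Binet formula, the Gram determinant is $\sum_I\det(X_I)^2\prod_{\omega\in I}t^{\nu(\omega)}$, and the pivot columns give its only nonzero summand of lowest degree. Hence $Z=B\oplus(Z\cap B^\perp)$. It follows that $\reg(G)\geq r$ if and only if the map
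\[
D_{\geq r}\to D\oplus D,\qquad\omega\mapsto(\partial\omega,\ t^{\nu(\omega)}\partial^{\mathsf T}\omega),
\]
has a nonzero kernel over $\kk(t)$. By Cramer's rule, a nonzero kernel contains a nonzero polynomial vector of degree less than $N^2$. So the condition is that the vectors
\[
M_{\omega,d}=t^d(\partial\omega,\ t^{\nu(\omega)}\partial^{\mathsf T}\omega),\qquad |F|\geq r,\quad 0\leq d<N^2,
\]
are dependent over $\kk$.

Write $M_{\omega,d}=\sum_{v=1}^nM_{\omega,d,v}$, where the $v$th term comes from removing $v$ from $F$ or adding $v$ to $F$. Each term is zero or, up to sign, a basis vector. Introduce new basis vectors $e_{\omega,d,v}$ for $0<v<n$, put $e_{\omega,d,0}=e_{\omega,d,n}=0$, and replace $M_{\omega,d}$ by the $n$ vectors
\[
M_{\omega,d,v}+e_{\omega,d,v}-e_{\omega,d,v-1}.
\]
They have equal coefficients in any linear relation, so dependence is unaffected. Encode $(\omega,d,v)$ by $7n$ bits, and assign to each unused string a new basis vector of its own. Finally, use one more coordinate to make the coordinate sum of each vector zero, which does not change the relations. Each vector now has the form \eqref{eq:vectors}, with indices computable in polynomial time and independent of $\kk$.
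\end{proof}

\begin{defn}
A \emph{cell partition} of a graph $T$ is a partition of $V(T)$ into nonempty cliques, called \emph{cells}. Edges between different cells are \emph{outer} edges.
\end{defn}

If $T$ has $m$ cells, then $C_{m+1}(T)=0$. Hence $\reg(T)\leq m$, with equality exactly when $C_m(T)$ contains a nonzero cycle.

The next proof draws on two known ideas. One is the simulation of a machine by local rewriting, used for graphs of bounded bandwidth by Wrochna \cite{Wr}. The other is the representation of tensors as cycles of a join, used by Crichigno and Kohler \cite{CK}. From now on, \emph{bounded} means bounded by an absolute constant.

\begin{prop}\label{prop:thin}
Given $G$ on $[n]$ and $r\in[n]$, one can construct in polynomial time a graph $T$ with $\ell+1$ cells, for some $\ell$, such that over every field
\[
\reg(T)=\begin{cases}\ell+1&\text{if }\reg(G)\geq r,\\ \ell&\text{otherwise.}\end{cases}
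\]
Moreover, each vertex has a position in $[\ell]$, each position has boundedly many vertices, the positions of the ends of an outer edge differ by at most three, and all cells but one are confined to a single position.
\end{prop}
\begin{proof}
\emph{The machine.} Fix a one-tape machine that computes $f$ in polynomial time and stops in a fixed state, at its first square, with only the output on its tape. We simulate it by a deterministic machine $\ME$ that works on the squares $2,\ldots,\ell-1$ of a tape of length $\ell$ and recognizes the two ends of this range. The head of $\ME$ moves at every step and sweeps from end to end, the direction being part of the state. One track carries the simulation, which advances one step per round trip until it has finished. A second track carries a binary counter, initially zero, which is increased in every sweep to the right. The machine $\ME$ halts when the counter overflows. For a large enough $\ell$, polynomial in $n$, we have:
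\begin{itemize}
\item[(a)] $\ME$ halts from every configuration, reachable or not;
\item[(b)] two initial configurations lead to the same halting configuration if and only if they give the same value of $f$.
\end{itemize}
In an initial configuration, squares $1,2$ are blank and the head is on square $2$. The remaining squares hold the bits $a,b$, the string $j$, the fixed data $G,r$, and padding, in this order. They are filled with special \emph{input symbols}, which $\ME$ overwrites when it meets them and never writes itself.

\emph{Words.} Record a configuration as a word of length $\ell$. Each letter is a tape symbol with a mark: the state at the head, and ``left'' or ``right'' on the two sides of the head. A step changes two consecutive letters $uv$ to $u'v'$, where $u\neq u'$. Introduce a new letter $\tau$ for each quadruple $(u,v,u',v')$, and divide the step into three moves
\[
uv\to u\tau\to u'\tau\to u'v'.
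\]
The resulting alphabet $\Sigma$ is fixed. An intermediate word determines the step it belongs to. By (a) and determinism, the moves are therefore the edges of a forest $\Phi$, in which two configurations are connected exactly when they lead to the same halting configuration.

Call a word in $\Sigma^\ell$ \emph{legal} if
\begin{itemize}
\item[(i)] a left letter is preceded only by left letters, and a right letter is followed only by right letters;
\item[(ii)] a right letter with an input symbol is followed only by letters of this kind, and occurs only at a position where some initial configuration has it.
\end{itemize}
These rules amount to forbidding certain pairs of letters at each two consecutive positions. All words in a computation from an initial configuration are legal.

A \emph{pattern} assigns to each of four consecutive positions either a letter or a difference of two distinct letters. An \emph{instance} of it is an element of $(\kk^\Sigma)^{\otimes\ell}$ obtained by putting letters at the other positions in such a way that all words in the expansion are legal. For each step $uv\to u'v'$ allowed at given positions, each left letter $y$ and each right letter $z$, we take the patterns
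\[
y\otimes u\otimes(v-\tau)\otimes z,\quad y\otimes(u-u')\otimes\tau\otimes z,\quad y\otimes u'\otimes(\tau-v')\otimes z.
\]
By (i), their instances are the differences along those edges of $\Phi$ whose ends are both legal, each edge occurring once. They are independent because $\Phi$ is a forest.

We take one more pattern. It consists of the first two letters of an initial configuration, followed by $(\mathtt0-\mathtt1)\otimes(\mathtt0-\mathtt1)$ in input symbols. By (ii), it has one instance for each $j$, namely the alternating sum of the four initial configurations containing $j$. By (b), modulo the previous instances these satisfy exactly the same relations as the vectors \eqref{eq:vectors}. Thus the family of all instances is dependent if and only if $\reg(G)\geq r$.

\emph{The graph.} For each $i\in[\ell]$ take a cell consisting of a copy of $\Sigma$ and an extra vertex $*_i$. Join the forbidden pairs of letters in consecutive cells, and call this graph $R$. Before these edges are added, the cycles of degree $\ell$ have the basis $\prod_i(s_i-*_i)$, $s\in\Sigma^\ell$. We identify this product with the word $s$. It is the only basis element containing the monomial $\prod_is_i$, and all its monomials are independent in $R$ when $s$ is legal. Hence the legal words form a basis of $h_\ell(R)$. In particular, $\reg(R)=\ell$.

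Form $T$ by adding a last cell whose vertices are the patterns. Join a pattern $\pi$ to all vertices of the cells at its four positions, except that at position $i$ we omit $u$ and $*_i$ if $\pi$ prescribes $u$, and we omit $u$ and $u'$ if it prescribes $u-u'$. A cycle in $C_\ell(R)$ avoids $N(\pi)$ exactly when it has the prescribed tensor factors at these positions. Different ways of filling the other positions involve disjoint sets of words, so the instances of $\pi$ form a basis of the space of such cycles.

An element of $C_{\ell+1}(T)$ has the form $\sum_\pi\pi\psi_\pi$ with $\psi_\pi\in C_\ell(R-N(\pi))$. It is a cycle if and only if every $\psi_\pi$ is a cycle and $\sum_\pi\psi_\pi=0$. Therefore $\reg(T)=\ell+1$ if and only if the instances are dependent, and otherwise $\reg(T)=\reg(R)=\ell$. The last assertion holds if each pattern is given the first of its four positions.
\end{proof}

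\begin{defn}
A \emph{good drawing} of a graph with a cell partition represents the cells by disjoint discs in the plane, with the vertices of each cell on the boundary of its disc. Only the outer edges are drawn. They run outside the discs and are colored red or blue. Every crossing is between one red and one blue edge, and every blue edge is crossed exactly once.
\end{defn}

\begin{lem}\label{lem:drawing}
A graph with a cell partition can be transformed into one with a good drawing by vertex replacements, each of which adds one to the number of cells and, over every field, to the regularity.
\end{lem}
\begin{proof}
Apply Corollary~\ref{cor:prime} to the complement of the hexagon $wq'pvp'q$, with $A_1=\{p,p'\}$ and $A_2=\{v\}$. It shows that the following operation on a vertex $v$ adds one to the regularity. Put $p,p'$ into the cell of $v$ in place of $v$, create a new cell $\{q,q',v\}$, and add two edges $pq$ and $p'q'$, which we call \emph{rails}. Detach any chosen outer neighbors from $v$ and join them to both $p$ and $p'$.

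Repeating this at $v$ produces a \emph{ladder}. It starts with a pair in the original cell, continues with any number of cells of the form $\{q,q',p,p'\}$, and ends with a triangle containing $v$. Consecutive members are joined by two rails. Build a ladder for every original vertex. For each original outer edge $uv$, reserve one four-vertex cell in the ladder of $u$ and one in that of $v$, and transfer the adjacency to these cells. The edge then becomes a $4$-cycle, joining the pair $p,p'$ of one cell completely to the pair $p,p'$ of the other. The numbers of unreserved cells are still free.

Draw the discs of the original cells, of the triangles and of the reserved cells, with the two vertices of each pair $p,p'$ or $q,q'$ consecutive on the boundary. Draw each of the $4$-cycles in red and without crossings, in a small region of its own containing its two discs. This is possible by thickening two disjoint edges of a plane $K_4$ into discs.

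It remains to draw the ladder segments between these discs. For each segment choose a simple arc outside the discs, whose ends lie between the vertices of the two pairs to be connected. Take the arcs in general position. Draw each segment in a thin band along its arc, using tiny discs for unreserved cells and parallel curves for rails. Use at least one tiny disc, whose vertices can be ordered so that the rails do not cross each other. Use enough of them that the arc has at most one crossing between consecutive discs.

Where an arc crosses one of the red $4$-cycles, color its two rails blue. Where two arcs cross, insert one more disc of the first ladder between the two rails of the second, and color the four rails at this disc blue. Color all other rails red. The drawing is good.
\end{proof}

We now remove the cliques and the crossings. The construction is in the spirit of the subdivisions used for homotopy types in \cite{Cs,Ba}, but here all induced subgraphs have to be controlled.

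Let $T$ have a good drawing. Keep its uncrossed outer edges, and replace all its other edges by the following graphs $Q$ on new vertices, called \emph{wires}.
\begin{itemize}
\item[(1)] Let $u_1,\ldots,u_s$ be a cell, in boundary order, and put $d=s-1$. Replace its edges by a path $z_1\cdots z_{3d}$ inside the disc. Join $u_i$ to those of $z_{3i-3},z_{3i-2}$ that exist.
\item[(2)] Let a red edge $uv$ be crossed by $a_1b_1,\ldots,a_tb_t$ in this order, where $t\geq1$, and put $d=2t+1$. Replace these $t+1$ edges by a path $z_1\cdots z_{3d}$ drawn along $uv$, with $z_{6i-1}$ at the $i$th crossing. Join $u$ to $z_1$ and $v$ to $z_{3d}$. Double each of $z_{6i-2}$ and $z_{6i}$ into twins, one on either side of the red edge. Join $a_i$ to the two copies on the side from which its blue edge arrives, and $b_i$ to the other two.
\end{itemize}
The resulting graph $P(T)$ is planar. Write $d_Q$ for the number $d$ of a wire $Q$, and put $c(T)=\sum_Qd_Q$.

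\begin{prop}\label{prop:uncross}
If $T$ has $m$ cells and $\reg(T)\geq m-1$, then $\reg(P(T))=\reg(T)+c(T)$.
\end{prop}
\begin{proof}
Write $P=P(T)$ and $c=c(T)$.

{\bf Claim 1.} A wire $Q$ has regularity $d=d_Q$, and $h(Q)=h_d(Q)\cong\kk$. If an induced subgraph $Q'$ has regularity $d$, then $h(Q')\to h(Q)$ is an isomorphism.

\emph{Proof of Claim 1.} Identifying twins commutes with inclusions, so we may assume that $Q=P_{3d}$. The first statement was recalled in Section 2. The orders $n_i$ of the components of $Q'$ satisfy $\sum(n_i+1)\leq3d+1$ and $\sum\lfloor(n_i+1)/3\rfloor=d$. Hence no $n_i$ is $1$ modulo $3$, and $h(Q')=h_d(Q')\cong\kk$. Also, $Q'$ has an induced matching of size $d$. In any such matching of $P_{3d}$, the $i$th edge is $z_{3i-2}z_{3i-1}$ or $z_{3i-1}z_{3i}$. The product of the differences $y-y'$ over the matching edges $yy'$ is a cycle of $Q'$. It involves the maximal independent set $\{z_2,z_5,\ldots,z_{3d-1}\}$ of $Q$, so it is not a boundary in $Q$.

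{\bf Claim 2.} Let $F\subseteq V(T)$ and put $Q_F=Q-N_P(F)$. If $F$ contains none of the edges replaced by $Q$, then $\reg(Q_F)=d$. Otherwise $Q_F$ is acyclic and $\reg(Q_F)<d$. If $Q$ is the wire of a cell $S$ meeting $F$, then $\reg(Q_F)=d+1-|F\cap S|$.

\emph{Proof of Claim 2.} In case (1), let $F\cap S=\{u_{i_1},\ldots,u_{i_e}\}$ with $i_1<\cdots<i_e$ and $e\geq1$. The two end pieces of the path are empty or have order $2$ modulo $3$, and their regularities are $i_1-1$ and $s-i_e$. The piece between $u_{i_a}$ and $u_{i_{a+1}}$ has order $3(i_{a+1}-i_a)-2$, so it is acyclic of regularity $i_{a+1}-i_a-1$. The regularities add up to $d+1-e$.

In case (2), if $a_i,b_i\in F$ for some $i$, then $z_{6i-1}$ is isolated in $Q_F$. Otherwise, after identifying twins, $Q_F$ is the path of order $3d-|F\cap\{u,v\}|$. This path is acyclic if $u,v\in F$, and has regularity $d$ if not. An acyclic $Q_F$ has regularity less than $d$ by Claim 1. This proves Claim 2.

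Let $U$ be the disjoint union of the wires, and let $W\subseteq V(T)$. As a vector space,
\[
C(P[W\cup V(U)])=\bigoplus_F F\otimes\bigotimes_QC(Q_F),
\]
where $F$ runs over the independent sets of $P[W]$. The summands in which $F$ is independent in $T$ form a subcomplex. Filter by $|F|$. The claims show that the quotient by this subcomplex has no homology, and that the inclusion of the subcomplex into $C(T[W])\otimes C(U)$ is an isomorphism on homology. Thus $h_{j+c}(P[W\cup V(U)])\cong h_j(T[W])$, and $\reg(P)\geq\reg(T)+c$.

Since $\reg(T)\in\{m-1,m\}$, it remains to prove the following: if $h_j(P')\neq0$ for an induced subgraph $P'$ of $P$ and some $j\geq m+c$, then $j=m+c$ and $\reg(T)=m$.

Filter $C(P')$ in the same way, and let $Q'_F$ be the part of $Q_F$ lying in $P'$. The first page of the spectral sequence is $\bigoplus_FF\otimes\bigotimes_Qh(Q'_F)$. Its differential removes one vertex from $F$, with the usual sign, and applies the maps induced by inclusion. It has a nonzero cycle $\psi=\sum_FF\otimes\gamma_F$ of total degree $j$. The differential preserves the degree $b_Q$ in each wire, so we may take $\psi$ homogeneous in all these degrees.

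Suppose that $\gamma_F\neq0$. By the claims, $b_Q\leq d_Q$ for every wire, and $|F\cap S|+b_Q\leq d_Q+1$ for the wire $Q$ of a cell $S$. Adding the first inequality over the wires of type (2) and the second over those of type (1) gives $j\leq m+c$. So $j=m+c$, and all the added inequalities are equalities. By Claim 2, $F$ contains no outer edge of $T$. Moreover, for each cell $S$ the number $|F\cap S|=d_Q+1-b_Q$ is positive and does not depend on $F$. Call $S$ \emph{large} if this number is at least two.

Fix one $F$ with $\gamma_F\neq0$, let $K$ be its part in the large cells, and keep only the terms of $\psi$ whose part in the large cells is $K$. For the wire of a large cell, the space $h_{b_Q}(Q'_F)$ is the same in all these terms. For every other wire we have $b_Q=d_Q$, and by Claim 1 the spaces $h_{d_Q}(Q'_F)$ embed in $h_{d_Q}(Q)\cong\kk$, compatibly with removing vertices from $F$. Applying these embeddings, and a suitable linear functional on the factors of the large cells, gives a nonzero chain $\varphi$ with scalar coefficients, supported on the sets $F\setminus K$.

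The number of vertices in each cell is the same in all terms of $\psi$. Hence only the terms we kept contribute to the differential of $\psi$ at faces whose part in the large cells is $K$, and so $\partial\varphi=0$. Choose distinct $u_S,u'_S\in K\cap S$ for each large cell $S$. Then
\[
\varphi\cdot\prod_{S\text{ large}}(u_S-u'_S)
\]
is a nonzero cycle. Each of its monomials has one vertex in every cell and contains no outer edge. It therefore lies in $C_m(T)$, and $\reg(T)=m$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:planar}}]
Let $V(G)=[n]$ and fix $r\in[n]$. Take the graph of Proposition~\ref{prop:thin}, and apply Lemma~\ref{lem:drawing}. The regularity is still at least the number of cells minus one, so Proposition~\ref{prop:uncross} applies and gives a planar graph $P$.

We choose the drawing in Lemma~\ref{lem:drawing} as follows. The cell of patterns is a long horizontal disc, with its vertices on the upper side in order of position. Everything else is drawn above it in a strip of bounded height, and the objects arising from position $i$ are placed at bounded distance from abscissa $i$. There are boundedly many objects for each position, and outer edges join nearby positions. So the arcs can be taken polygonal, with bounded length and boundedly many pieces. Each arc and each red edge then has boundedly many crossings. Consequently all edges of $P$ have bounded length, and each vertical strip of width one contains boundedly many vertices. Ordering the vertices by abscissa shows that $P$ has bounded bandwidth, and hence bounded degree.

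As long as some vertex has degree at least four, apply Lozin's transformation to it, giving $y$ two neighbors that are consecutive in the plane embedding and $z$ the rest. Planarity is preserved. Each vertex of $P$ is replaced by boundedly many vertices in total, so the bandwidth stays bounded. Next replace every edge by a path of length $6g+4$. This takes $2g+1$ triple subdivisions per edge, each of which is a Lozin transformation. The resulting graph $G_r$ is planar and bipartite, with maximum degree at most three and girth at least $g$. Its pathwidth is bounded, since pathwidth is at most bandwidth, and subdividing edges any number of times raises pathwidth by at most two.

Every step shifts the regularity by a known amount that is independent of the field. Thus we know an integer $c_r$ such that $\reg_\kk(G_r)=c_r+1$ if $\reg_\kk(G)\geq r$, and $\reg_\kk(G_r)=c_r$ otherwise. Since $0\leq\reg_\kk(G)\leq n$, the graph $G'=G_1\sqcup\cdots\sqcup G_n$ satisfies
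\[
\reg_\kk(G')=\reg_\kk(G)+\sum_{r=1}^nc_r
\]
for every field $\kk$. All the constructions take polynomial time.
\end{proof}

\end{document}
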